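\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amssymb,amsmath}

\allowdisplaybreaks[1]

\newenvironment{proof}{\begin{trivlist}\item[]{\it
Proof.}}{\hfill$\square$\end{trivlist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\tco}{\widetilde{\mathcal{O}}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\cv}{\mathcal{V}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\hC}{\widehat{C}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Quantised coordinate rings of reductive groups\\
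have the classical divisor class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Let $q$ be any unit of an integrally closed noetherian domain $R$. We prove
that the quantised coordinate ring over $R$ of a connected reductive group $G$,
like each of its multiparameter twists, is a noetherian maximal order with
class group $\Cl(R)\oplus\Pic(G)$. For $G$ simply connected, it is therefore a
unique factorisation ring over every field and for every $q$, roots of unity
included. We also determine exactly when it is a unique factorisation domain.
\end{abstract}

\section*{Introduction}

In what follows, $R$ is a commutative noetherian domain with field of fractions
$K$, and $q$ is a unit of $R$. Nothing is assumed about the characteristic of
$K$ or the order of $q$.

Following Chatters and Jordan, \cite{ch,cj}, a prime noetherian ring is called
a \emph{unique factorisation ring} (UFR) if each nonzero prime ideal contains a
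nonzero prime ideal generated by a normal element. As in \cite{llr}, such a
ring is a \emph{unique factorisation domain} (UFD) if it is a domain whose
height one primes are completely prime. Launois, Lenagan and Rigal, \cite{llr},
proved that $O_q(SL_n)$ is a noetherian UFD when $R$ is a field and $q$ is not
a root of unity. Launois and Lenagan, \cite{ll}, reached the same conclusion
for every simply connected semisimple group $G$, when $R=\mathbb{C}$ and $q$ is
transcendental.

The proof in \cite{ll} rests on Joseph's description, \cite{joseph}, of the
finitely many torus-invariant primes of $O_q(G)$. As long as $q$ is not a root
of unity, such a description is available over any field, see \cite{yak}, and
for multiparameter twists, \cite{hlt}. At roots of unity it fails. There, for
$R=\mathbb{C}$ and $q$ of odd order (prime to $3$ in type $G_2$), De Concini
and Lyubashenko, \cite{dcl}, showed that $O_q(G)$ is a maximal order. In the
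same setting, and outside types $F_4$ and $E_8$, Wu and Yakimov, \cite{wy},
have recently found the automorphisms induced by normal elements. Over general
base domains containing a square root of $q$, Oya, Qin and Yakimov, \cite{oqy},
have shown that $O_q(G)$ is a domain and an upper quantum cluster algebra, for
$G$ simple and simply connected. We know of no earlier unique factorisation
theorem for general $G$ at a root of unity $q\neq1$.

Classically, the class group of the coordinate ring of a connected reductive
group $G$ is the finite group $\Pic(G)$, which is dual to the fundamental group
of the derived subgroup of $G$; see Popov, \cite{p1,p2}. Our purpose is to show
that this answer survives quantisation, with no hypothesis on $q$. Let
$O_{q,p}(G)$ be Lusztig's form of the quantised coordinate ring over $R$,
twisted by an arbitrary bicharacter $p$. We prove (Theorem~\ref{classgroup})
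that if $R$ is integrally closed then $O_{q,p}(G)$ is a noetherian maximal
order and
$$\Cl(O_{q,p}(G))\cong\Cl(R)\oplus\Pic(G).$$
We deduce (Theorem~\ref{main}) that $O_{q,p}(G)$ is a noetherian UFR if and
only if $R$ is a UFD and the derived subgroup of $G$ is simply connected. The
same theorem decides when this UFR is a UFD. For $p=1$ and $G$ not a torus,
this happens exactly when $q=1$ or $q$ is not a root of unity.

We make no use of the classification of invariant primes. Instead, we descend
through the Bruhat cells of $G$, one simple reflection at a time, until a
quantum torus is reached. Each step resembles Cauchon's deleting of
derivations, \cite{cauchon}, which was applied to unique factorisation in
\cite{llr} and extended to roots of unity in \cite{haynal,llro}. At a root of
unity a step may lose a height one prime. The main point is that such a prime
is always generated by a power of the variable that is being inverted.

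\section{Quantised enveloping algebras and coordinate rings over $R$}

\subsection{The divided power algebra}

Let $G$ be a connected reductive complex group; only its root datum will
matter. Let $X$ be the character lattice of a maximal torus, $X^+$ the monoid
of dominant weights and $\alpha_1,\dots,\alpha_n$ the simple roots. We write
$\pair{\mu}{i}$ for the value of the $i$th simple coroot on $\mu\in X$, and
$\beta>0$ when $\beta$ is a nonzero sum of simple roots. The Weyl group $W$ has
simple reflections $s_i$ and longest element $w_0$, of length $N$. The inner
product on the root lattice is scaled so that $(\alpha,\alpha)=2$ for the short
roots of each simple factor, and $q_i:=q^{(\alpha_i,\alpha_i)/2}$. Quantum
integers and binomial coefficients in $q_i$ carry the subscript $i$. We use the
classical identification
$$\Pic(G)=\mathrm{coker}\bigl(X\to\Z^n,\ \mu\mapsto(\pair{\mu}{i})_i\bigr).$$
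The derived subgroup of $G$ is simply connected if and only if $\Pic(G)=0$;
that is, if and only if $X$ contains \emph{fundamental weights} $\varpi_i$,
with $\pair{\varpi_i}{j}=\delta_{ij}$. One can always adjoin such weights: the
lattice
$$\tX:=X\oplus\Z\varpi_1\oplus\dots\oplus\Z\varpi_n,$$
with the same simple roots and with $\pair{\varpi_i}{j}:=\delta_{ij}$, defines
a new root datum.

Let $\dot U$ be Lusztig's modified quantised enveloping algebra over $R$,
\cite[31.1]{lus}. It is spanned by the subspaces $U^-U^+1_\nu$, for $\nu\in X$,
where the $1_\nu$ are orthogonal idempotents and $U^+$, $U^-$ are the algebras
generated by the divided powers $E_i^{(r)}$, $F_i^{(r)}$ respectively. The
product $E_i^{(r)}E_i^{(s)}$ is a multiple of $E_i^{(r+s)}$, and likewise for
$F_i$. The elements $E_i^{(r)}$ and $F_j^{(s)}$ commute if $i\neq j$, while
\begin{equation}\label{EF}
E_i^{(r)}F_i^{(s)}1_\nu=\sum_{k\geq0}
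\begin{bmatrix} r-s+\pair{\nu}{i}\\ k\end{bmatrix}_i
F_i^{(s-k)}E_i^{(r-k)}1_\nu .
\end{equation}
The same formula holds with $E$ and $F$ exchanged and $\pair{\nu}{i}$ replaced
by its negative.

By a \emph{$\dot U$-module} we mean a unital module $M=\bigoplus_\nu M_\nu$
that is finitely generated over $R$. If $m\in M_\nu$ and $m'\in M'_{\nu'}$,
then in $M\otimes M'$ one has
\begin{equation}\label{tensor}
\begin{aligned}
E_i^{(k)}(m\otimes m')&=\sum_{r+s=k}q_i^{rs+s\pair{\nu}{i}}\,
E_i^{(r)}m\otimes E_i^{(s)}m',\\
F_i^{(k)}(m\otimes m')&=\sum_{r+s=k}q_i^{rs-r\pair{\nu'}{i}}\,
F_i^{(r)}m\otimes F_i^{(s)}m'.
\end{aligned}
\end{equation}

\subsection{Weyl modules and Demazure modules}

For $\lambda\in X^+$, let $V(\lambda)$ be the Weyl module over $R$, generated
by its highest weight vector $v_\lambda$. It is free over $R$ and has the
classical character. As a module over $U^\pm$, it depends only on the integers
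$\pair{\lambda}{i}$. The extremal weight spaces have generators $v_{w\lambda}$
such that
$$v_{s_iw\lambda}=F_i^{(m)}v_{w\lambda},\qquad
v_{w\lambda}=E_i^{(m)}v_{s_iw\lambda}\qquad
\mbox{if } s_iw>w \mbox{ and } m=\pair{w\lambda}{i},$$
see \cite[28.1]{lus}. Let $\xi_{w\lambda}$ be the linear form on $V(\lambda)$
that takes the value $1$ on $v_{w\lambda}$ and kills the other weight spaces.

The next proposition contains the deeper facts that we need from Lusztig's
theory. For (1), see \cite[14.3.2, 14.4.11, 21.1.2]{lus}; for (2),
\cite[1.13]{lusz}; for (3), \cite[31.2.7]{lus} and \cite[1.10]{lusz}; and for
(4), \cite[32.1.5]{lus} and \cite[1.6]{lusz}.

\begin{proposition}[Lusztig]\label{facts}
\begin{enumerate}
\item The map $U^+\to V(\lambda)$, $u\mapsto uv_{w_0\lambda}$, is onto. Its
kernel is the left ideal generated by the $E_j^{(r)}$ with
$r>-\pair{w_0\lambda}{j}$.
\item There is a module map
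$V(\lambda+\lambda')\to V(\lambda)\otimes V(\lambda')$ that sends
$v_{\lambda+\lambda'}$ to $v_\lambda\otimes v_{\lambda'}$, and it is a split
injection of $R$-modules.
\item Each weight vector of a $\dot U$-module $M$ is the image of
$v_{w_0\mu}\otimes v_\lambda$ under a module map
$V(\mu)\otimes V(\lambda)\to M$, for some $\lambda,\mu\in X^+$.
\item There are a function $f:X\times X\to\Z$ and elements
$\Theta_\beta\in U^-_{-\beta}\otimes U^+_\beta$ such that, for all
$\dot U$-modules $M$ and $M'$, the rule
$$m'\otimes m\mapsto q^{f(\nu,\nu')}\Bigl(m\otimes m'+
\sum_{\beta>0}\Theta_\beta(m\otimes m')\Bigr)\qquad
(m\in M_\nu,\ m'\in M'_{\nu'})$$
defines a module isomorphism $M'\otimes M\to M\otimes M'$.
\end{enumerate}
\end{proposition}

By (\ref{tensor}) and induction on the length of $w$, the map in (2) sends
$v_{w(\lambda+\lambda')}$ to $v_{w\lambda}\otimes v_{w\lambda'}$.

The Demazure modules are $V_w(\lambda):=U^+v_{w\lambda}$. Thus
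$V_\id(\lambda)=Rv_\lambda$ and $V_{w_0}(\lambda)=V(\lambda)$. We prove the
properties that we require, since they must hold for all $R$ and $q$.

\begin{proposition}\label{demazure}
Let $w'=s_iw>w$, let $\lambda\in X^+$ and set $m:=\pair{w\lambda}{i}$.
\begin{enumerate}
\item $V_{w'}(\lambda)=\sum_{r\geq0}F_i^{(r)}V_w(\lambda)$.
\item The only weight of $V_w(\lambda)$ in $w\lambda+\Z\alpha_i$ is $w\lambda$.
\item If $\pair{\lambda}{j}>0$ for all $j$, then
$E_iv_{w'\lambda}=F_i^{(m-1)}v_{w\lambda}\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
The root $w^{-1}\alpha_i$ is positive. Hence, for $r>0$, neither
$w\lambda+r\alpha_i$ nor $w'\lambda-r\alpha_i$ is a weight of $V(\lambda)$. As
no weight of $V_w(\lambda)$ lies below $w\lambda$, this gives (2).

By (\ref{EF}), the right hand side of (1) is stable under $U^+$, and it
contains $v_{w'\lambda}$. On the other hand, $V_{w'}(\lambda)$ contains
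$v_{w\lambda}$, and hence $V_w(\lambda)$. It is stable under the $F_i^{(r)}$,
by (\ref{EF}), because these kill $v_{w'\lambda}$ for $r>0$. This proves (1).

The equality in (3) follows from (\ref{EF}). To see that the vector is nonzero,
we may replace $X$ by $\tX$. The integers $m_j:=\pair{w\varpi_j}{i}$ are the
coordinates of a coroot in the basis of simple coroots, so their greatest
common divisor is $1$. The integers $k$ with $[k]_i=0$ in $R$ form a proper
subgroup of $\Z$. Hence $[m_j]_i\neq0$ for some $j$, and then
$F_iE_iv_{w'\varpi_j}=[m_j]_iv_{w'\varpi_j}\neq0$. The image of
$E_iv_{w'\lambda}$ in $V(\varpi_j)\otimes V(\lambda-\varpi_j)$ therefore has
the nonzero component $E_iv_{w'\varpi_j}\otimes v_{w'(\lambda-\varpi_j)}$.
\end{proof}

\subsection{Quantised coordinate rings and their twists}

Let $A=O_q(G)$ be Lusztig's quantised coordinate ring over $R$, see
\cite[1.9, 1.10 and Section 3]{lusz}. This is the $R$-submodule of
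$\Hom_R(\dot U,R)$ spanned by the matrix coefficients
$c_{\xi,m}:u\mapsto\xi(um)$ of $\dot U$-modules. It is a Hopf algebra, with
product $c_{\xi,m}c_{\xi',m'}=c_{\xi\otimes\xi',m\otimes m'}$. It is free over
$R$ on the dual canonical basis, and its formation commutes with change of base
ring. When $G$ is semisimple and simply connected, $R=\mathbb{C}$ and $q$ is
transcendental, it is the algebra studied in \cite{ll}.

The algebra $A$ is graded by $\Gamma:=X\times X$. The elements of degree
$(\mu,\nu)$ are the $c_{\xi,m}$ with $m\in M_\nu$ and $\xi$ supported on
$M_\mu$. We call $\mu$ the \emph{left weight} and $\nu$ the \emph{right
weight}. Given a bicharacter $p:\Gamma\times\Gamma\to R^\times$, the
\emph{twist} $C^p$ of a $\Gamma$-graded algebra $C$ is the module $C$ with the
product $a*b:=p(\deg a,\deg b)\,ab$. We set
$$O_{q,p}(G):=A^p.$$
The multiparameter quantum groups of \cite{hlt} are twists of this kind.

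All of our grading groups are finitely generated and free abelian, and so can
be totally ordered. By looking at top components, one sees that the units of a
graded domain are homogeneous, that a twist of a graded domain is a domain, and
that the largest graded ideal inside a prime ideal is prime.

Following Joseph, \cite[Chapter 9]{joseph}, set
$$A^+(\lambda):=\{c_{\xi,v_\lambda}\mid\xi\in V(\lambda)^*\},\quad
A^-(\lambda):=\{c_{\xi,v_{w_0\lambda}}\mid\xi\in V(\lambda)^*\},\quad
A^\pm:=\bigoplus_{\lambda\in X^+}A^\pm(\lambda),$$
and $\Delta^w_\lambda:=c_{\xi_{w\lambda},v_\lambda}$. We abbreviate
$\Delta^{w_0}_\lambda$ to $\Delta_\lambda$. Proposition~\ref{facts}(2),(3)
gives
\begin{equation}\label{products}
A^\pm(\lambda)A^\pm(\lambda')=A^\pm(\lambda+\lambda'),\qquad A=A^-A^+,\qquad
\Delta^w_\lambda\Delta^w_{\lambda'}=\Delta^w_{\lambda+\lambda'}.
\end{equation}

The algebras $U^\pm$ act on the right of $A$ by
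$c_{\xi,m}\cdot u:=c_{\xi\circ u,m}$, and they preserve each $A^\pm(\lambda)$.
The operator $E_i^{(r)}$ lowers left weights by $r\alpha_i$, and $F_i^{(r)}$
raises them by the same amount. For a fixed $i$, form the skew polynomial rings
$A[y]$ and $A[t]$ in which
$$ay=q_i^{\pair{\mu}{i}}ya,\qquad at=q_i^{\pair{\mu}{i}}ta$$
for $a$ of left weight $\mu$. Give $y$ the degree $(-\alpha_i,0)$ and $t$ the
degree $(\alpha_i,0)$. Set $\kappa_r:=q_i^{-r(r-1)/2}$ and
$$\psi_i(a):=\sum_{r\geq0}\kappa_r\,(a\cdot F_i^{(r)})\,y^r,\qquad
\theta_i(a):=\sum_{r\geq0}\kappa_r\,t^r\,(a\cdot E_i^{(r)}).$$
Both sums are finite. These maps are the rank one building blocks of Feigin's
homomorphisms, compare \cite{ber}.

\begin{lemma}\label{homs}
\begin{enumerate}
\item The maps $\psi_i:A\to A[y]$ and $\theta_i:A\to A[t]$ are homomorphisms of
graded algebras.
\item Let $a,a'\in A$ be homogeneous, with $a\in A^-$ or $a'\in A^+$. Then, for
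some $k\in\Z$,
$$aa'-q^ka'a\in\sum_{\beta>0}(a'\cdot U^+_\beta)(a\cdot U^-_{-\beta}).$$
In particular, $\Delta_\lambda$ commutes with each homogeneous element up to a
power of $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $a$ and $a'$ have left weights $\mu$ and $\mu'$, then (\ref{tensor}) gives
\begin{align*}
(aa')\cdot E_i^{(k)}&=\sum_{r+s=k}q_i^{s(\pair{\mu}{i}-r)}
(a\cdot E_i^{(r)})(a'\cdot E_i^{(s)}),\\
(aa')\cdot F_i^{(k)}&=\sum_{r+s=k}q_i^{-r(\pair{\mu'}{i}+s)}
(a\cdot F_i^{(r)})(a'\cdot F_i^{(s)}).
\end{align*}
Since $\kappa_{r+s}=q_i^{-rs}\kappa_r\kappa_s$, assertion (1) follows.

For (2), write $a=c_{\xi,m}$ and $a'=c_{\xi',m'}$, with $m=v_{w_0\lambda}$ or
$m'=v_\lambda$. The isomorphism $\phi$ of Proposition~\ref{facts}(4) then sends
$m'\otimes m$ to a power of $q$ times $m\otimes m'$. So, up to a power of $q$,
the product $aa'$ equals $c_{(\xi\otimes\xi')\circ\phi,\,m'\otimes m}$, and it
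suffices to expand $\phi$. The last claim holds because
$\Delta_\lambda\cdot U^+_\beta=0$ for $\beta>0$.
\end{proof}

The filtration argument below is adapted from \cite[9.2.2]{joseph} and
\cite[I.8.17, I.8.18]{bg}. See also \cite{br} for an integral version.

\begin{proposition}\label{noeth}
The algebra $O_{q,p}(G)$ is noetherian.
\end{proposition}

\begin{proof}
Let $\lambda$ run through a finite generating set of the monoid $X^+$, and let
$Z^\pm$ be the union of homogeneous bases of the corresponding
$A^\pm(\lambda)$. By (\ref{products}), the disjoint union of $Z^+$ and $Z^-$
generates $A^p$. Let $h:X\to\Z$ be the sum of the positive coroots. Choose an
integer $b$ such that $|h(\mu)|<b$ for the left weight $\mu$ of every
generator. The function $g(s):=4b^2-(b-s)^2$ is positive, strictly increasing
and strictly concave for $|s|<b$. Filter $A^p$ by giving the degree
$g(\pm h(\mu))$ to a generator in $Z^\pm$ of left weight $\mu$.

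Take two generators $a,a'$, of left weights $\mu,\mu'$. We may name them so
that either $a\in Z^-$ and $a'\in Z^+$, or else they lie in the same set and
$h(\mu)\geq h(\mu')$. Then Lemma~\ref{homs}(2) applies. Its error term is a
combination of products of two generators, of left weights $\mu'-\beta$ and
$\mu+\beta$. Such a product has smaller degree than $aa'$, by the monotonicity
of $g$ in the first case and by its concavity in the second. Twisting only
multiplies each term by a unit. Hence the associated graded algebra is
generated by finitely many elements that commute up to units of $R$. It is a
factor of an iterated skew polynomial ring over $R$, and so it and $A^p$ are
noetherian.
\end{proof}

\subsection{Quantised Bruhat cells}

In this subsection we work over a field, so that $R=K$, except in
Corollary~\ref{domain}. For a reduced expression $w=s_{i_1}\cdots s_{i_l}$, let
$I_w$ be the set of elements of $A$ that vanish on every subspace
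$F_{i_1}^{(r_1)}\cdots F_{i_l}^{(r_l)}U^+1_\nu$ of $\dot U$. For generic $q$,
these ideals are among Joseph's invariant primes, \cite{joseph}. The symbol
$A^\bullet$ stands for either $A$ or $A^+$, and we set
$\overline{A}^\bullet_w:=A^\bullet/(A^\bullet\cap I_w)$.

\begin{lemma}\label{Iw}
\begin{enumerate}
\item The element $c_{\zeta,\,v_{w_0\mu}\otimes v_\lambda}$ lies in $I_w$ if
and only if $\zeta$ kills $V(\mu)\otimes V_w(\lambda)$. Thus $I_w$ depends only
on $w$ and is stable under $U^+$. Also, $I_w=A^-(A^+\cap I_w)$ and
$I_{w_0}=0$.
\item Each $I_w$ is a graded ideal. If $w'=s_iw>w$, then $\psi_i$ induces an
embedding $\overline{A}^\bullet_{w'}\to\overline{A}^\bullet_w[y]$.
\item The image of $\Delta^w_\lambda$ in $\overline{A}^\bullet_w$ is nonzero,
is killed by $U^+_\beta$ for $\beta>0$, and commutes with each homogeneous
element up to a power of $q$.
\end{enumerate}
\end{lemma}

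\begin{proof}
By (\ref{tensor}), we have
$U^+(v_{w_0\mu}\otimes v_\lambda)=V(\mu)\otimes v_\lambda$. Moreover,
$F_i^{(r)}(m\otimes m')$ is the sum of $m\otimes F_i^{(r)}m'$ and of terms in
which smaller divided powers act on $m'$. Hence
$$\sum_rF_i^{(r)}\bigl(V(\mu)\otimes V_w(\lambda)\bigr)
=V(\mu)\otimes\sum_rF_i^{(r)}V_w(\lambda).$$
The criterion in (1) now follows from Proposition~\ref{demazure}(1). So does
the rest of (1), since $I_w$ is a graded subspace and every homogeneous element
has the stated form, by Proposition~\ref{facts}(3).

The first formula in (\ref{tensor}) shows that $I_\id$ is an ideal. By
definition, $I_{w'}=\psi_i^{-1}(I_w[y])$, and (2) follows by induction.
Finally, $w\lambda$ is a weight of $V_w(\lambda)$, while $w\lambda-\beta$ is
not when $\beta>0$. So (3) follows from (1) and Lemma~\ref{homs}(2).
\end{proof}

\begin{proposition}\label{cells}
Each $\overline{A}^\bullet_w$ is a domain. Let $A^\bullet_w$ denote its
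localisation at the normal elements $\Delta^w_\lambda$, for $\lambda\in X^+$.
Then $A^+_\id$ is the group algebra $K[X]$, and there is an isomorphism
$A^+_{w_0}\to A_\id$ that sends degree $(\mu,\nu)$ to degree $(\mu,w_0\nu)$.
\end{proposition}

\begin{proof}
The $\Delta^\id_\lambda$ form a basis of $\overline{A}^+_\id$, which is
therefore the monoid algebra $K[X^+]$. Hence $A^+_\id=K[X]$, and every
$\overline{A}^+_w$ is a domain by Lemma~\ref{Iw}(2). Note that
$\overline{A}^+_{w_0}=A^+$.

Define $\rho:A^+\to\overline{A}_\id$ by
$\rho(c_{\xi,v_\lambda}):=c_{\xi,v_{w_0\lambda}}+I_\id$. This is an algebra
homomorphism, since the map of Proposition~\ref{facts}(2) sends
$v_{w_0(\lambda+\lambda')}$ to $v_{w_0\lambda}\otimes v_{w_0\lambda'}$. It
changes degrees as stated, and it is injective because
$U^+v_{w_0\lambda}=V(\lambda)$. An element of degree $(0,0)$ is determined
modulo $I_\id$ by its value at $1_0$. It follows that $\rho(\Delta_\lambda)$
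and $\Delta^\id_{-w_0\lambda}$ are mutually inverse in $\overline{A}_\id$. So
$\rho$ extends to an embedding $A^+_{w_0}\to\overline{A}_\id$. The image
contains the images of $A^-$ and of all the $\Delta^\id_\lambda$, and hence is
the whole of $\overline{A}_\id$, by (\ref{products}). Thus
$\overline{A}_\id=A_\id$ is a domain. By Lemma~\ref{Iw}(2) again, so is every
$\overline{A}_w$.
\end{proof}

Over any $R$, the algebra $A$ embeds in $K\otimes_RA$. Taking $w=w_0$, we
obtain the following result. The absence of zero divisors is proved by a
different argument in \cite{oqy}, for $G$ simple and simply connected.

\begin{corollary}\label{domain}
For every $R$, the algebra $O_{q,p}(G)$ is a noetherian domain.
\end{corollary}

The first part of the next lemma extends one half of \cite[Lemma 2.1]{ll} to
arbitrary $K$ and $q$.

\begin{lemma}\label{boundary}
\begin{enumerate}
\item Suppose that $X$ contains fundamental weights. Then $\Delta_{\varpi_i}$
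generates the completely prime ideal $I_{w_0s_i}$, and
$\Delta_{\varpi_i}\notin I_{w_0s_j}$ for $j\neq i$.
\item The units of $A$ are the elements $c\Delta_\nu$, where $c\in K^\times$
and $\pair{\nu}{i}=0$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The weight $w_0\varpi_i$ occurs in $V_{w_0s_j}(\varpi_i)$ exactly when
$j\neq i$. So $\Delta_{\varpi_i}\in I_{w_0s_j}$ exactly when $j=i$. By
Lemma~\ref{Iw}(1), it remains to show that
$c_{\xi,v_\lambda}\in A\Delta_{\varpi_i}$ whenever $\xi$ kills
$V_{w_0s_i}(\lambda)$. If $\pair{\lambda}{i}=0$, then
$V_{w_0s_i}(\lambda)=V(\lambda)$ and $\xi=0$. Otherwise
$\lambda':=\lambda-\varpi_i$ is dominant. Consider the composite map
$$\phi:V(\lambda)\longrightarrow V(\lambda')\otimes V(\varpi_i)
\xrightarrow{\ 1\otimes\xi_{w_0\varpi_i}\ }V(\lambda').$$
It is $U^+$-linear, by (\ref{tensor}), and it sends $v_{w_0\lambda}$ to
$v_{w_0\lambda'}$. Let $\alpha_k=-w_0\alpha_i$. Comparing the two presentations
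given by Proposition~\ref{facts}(1), we find that
$$\ker\phi=U^+E_k^{(\pair{\lambda}{i})}v_{w_0\lambda}=V_{w_0s_i}(\lambda).$$
Hence $\xi=\xi'\circ\phi$ for some $\xi'$; that is,
$c_{\xi,v_\lambda}=c_{\xi',v_{\lambda'}}\Delta_{\varpi_i}$.

(2) Let $u$ be a unit. It is homogeneous, of right weight $\nu$ say. As $A$ is
a domain, the units $\psi_i(u)$ and $\theta_i(u)$ are constant polynomials. So
$u$ is killed by all $E_i^{(r)}$ and $F_i^{(r)}$ with $r>0$. Thus $u$ vanishes
on every nontrivial monomial in these generators, and $c:=u(1_\nu)\neq0$. If
$\pair{\nu}{i}\neq0$, apply $u$ to (\ref{EF}), or to its companion formula,
with $r=s=|\pair{\nu}{i}|$. This gives $c=0$, which is false. Hence
$\pair{\nu}{i}=0$ for all $i$, the module $V(\nu)$ is one dimensional and
$u=c\Delta_\nu$. Conversely, such a $\Delta_\nu$ has the inverse
$\Delta_{-\nu}$.
\end{proof}

\section{$O_{q,p}(G)$ has the classical class group}

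The proof of the main theorems falls into three parts.
\begin{enumerate}
\item We show that unique factorisation can be pulled back along the deleting
of a derivation, whether or not the parameter involved is a root of unity.
\item We pass from the open Bruhat cell $A_{w_0}$ to a quantum torus by $2N$
such deletions. Hence each twist of $A_{w_0}$ is a noetherian UFR.
\item We account for the height one primes of $O_{q,p}(G)$ that do not survive
in the open cell. This is a version for class groups of the noncommutative
Nagata Lemma, \cite[Proposition 1.6]{llr}.
\end{enumerate}
We use freely the following facts about an Ore localisation of a noetherian
domain, \cite[2.1.16]{mr}. Ideals extend to ideals. Extension and contraction
match the primes of the localisation with the primes that miss the Ore set, and
they preserve both height and complete primeness.

\subsection{Unique factorisation can be pulled back along a deletion}

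In this subsection, algebras are over $K$, and $\Gamma$ may be any finitely
generated free abelian group. A character $\chi:\Gamma\to K^\times$ defines an
automorphism $a\mapsto\chi(\deg a)a$ of every $\Gamma$-graded algebra. We call
such an automorphism \emph{diagonal}, and regard the character as part of its
data.

A homogeneous element $x$ of a $\Gamma$-graded domain $C$ is \emph{deletable}
if the following conditions hold.
\begin{itemize}
\item[(D1)] $C=B[x;\sigma,\delta]$, where $B$ is a graded subalgebra and
$\sigma$ is diagonal.
\item[(D2)] The powers of $x$ form a left and right Ore set, and
$\hC:=C[x^{-1}]$ equals $D[x^{\pm1};\tau]$, where $D$ is a graded subalgebra of
$\hC$ and $\tau$ is diagonal.
\end{itemize}
The \emph{multiplier} of $x$ is the value at $\deg x$ of the character that
defines $\sigma$.

The second half of the next proof follows the proof of
\cite[Proposition 2.9]{llr}.

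\begin{lemma}\label{normal}
Let $x\in C$ be deletable and let $z$ be a nonzero normal element of $\hC$.
After multiplying $z$ by a suitable integer power of $x$, we have $z\in C$ and
$z\hC\cap C=zC=Cz$.
\end{lemma}

\begin{proof}
The elements $z$ and $xzx^{-1}$ generate the same right ideal of $\hC$, so that
$xzx^{-1}=zu$ for a unit $u$. Grade $\hC$ by $\Gamma\times\Z$, with
$D_\gamma x^j$ in degree $(\gamma,j)$. Then $u$ is homogeneous, and conjugation
by $x$ acts on each component by a scalar. Comparing top components, we see
that $u$ is a scalar $\eta$. Thus $xz=\eta zx$.

Replace $z$ by $zx^k$, where $k\in\Z$ is least such that $zx^k\in C$. Then
$z\notin Cx$. Also $z\notin xC$, because $x^{-1}z=\eta^{-1}zx^{-1}$. For
$c\in C$, let $c_0\in B$ be the element congruent to $c$ modulo $Cx$. As
$xz\in Cx$, we have $(cz)_0=c_0z_0$, and $z_0\neq0$. So $cz\in Cx$ forces
$c\in Cx$.

Now let $a\in\hC$ satisfy $az\in C$, and let $j\geq0$ be least with
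$ax^j\in C$. If $j>0$, then $(ax^j)z=\eta^j(az)x^j\in Cx$. Hence $ax^j\in Cx$,
contrary to the choice of $j$. Thus $\hC z\cap C=Cz$. Writing coefficients on
the right, we get $z\hC\cap C=zC$ in the same way.
\end{proof}

\begin{proposition}\label{step}
Let $x$ be a deletable element of a graded noetherian domain $C$, and suppose
that $\hC$ is a noetherian UFR. Then $C$ is a noetherian UFR. A height one
prime of $C$ that contains a power of $x$ has the form $Cx^k$. It is completely
prime if $\delta=0$, or if the multiplier of $x$ is not a root of unity.
\end{proposition}

\begin{proof}
Call a nonzero normal element $z$ of $C$ \emph{good} if $z\hC$ is a prime ideal
of $\hC$ with contraction $zC$. Then $zC$ is prime and contains no power of
$x$. By Lemma~\ref{normal}, each nonzero prime of $\hC$ contains a good
element. Hence so does each nonzero prime of $C$ that contains no power of $x$.

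Let $P$ be a prime of $C$ that contains $x^m$. We show that $P$ contains either
a good element, or a prime ideal $Cx^k$ with $x^k$ normal. Replacing $P$ by the
largest graded ideal inside it, we may assume that $P$ is graded. Then
$J:=P\cap B$ satisfies $\sigma(J)=J$. Since $\delta(b)=xb-\sigma(b)x$, it also
satisfies $\delta(J)\subseteq J$. So $JC=\bigoplus_jJx^j$ is an ideal of $C$,
and inspection of coefficients shows that $J\hC\cap C=JC$.

First, suppose that $J\neq0$. The nonzero proper ideal $J\hC$ contains a
product of nonzero primes of $\hC$, and hence a product of good elements. This
product lies in $J\hC\cap C\subseteq P$. Its factors are normal, so one of them
belongs to $P$.

Next, suppose that $J=0$. The ring $B$ is a noetherian domain, because $C$ is.
Let $F$ be its division ring of fractions. Then $C':=F[x;\sigma,\delta]$ is the
Ore localisation of $C$ at $B\setminus\{0\}$, see \cite[Section 1]{good}, and
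$P$ extends to a proper ideal $P'$ of $C'$. The left module $C'/P'$ is a
nonzero factor of $C'/C'x^m$, all of whose composition factors are isomorphic
to $C'/C'x$. Hence $P'$ annihilates $C'/C'x$. So $P$ annihilates the $C$-module
$C/Cx\cong B$, on which $x$ acts as $\delta$. In particular, $\delta^m=0$.

Let $k\geq1$ be least with $\delta^k=0$, and choose $b\in B$ with
$\delta^{k-1}(b)\neq0$. Suppose that $\sum_{j<k}b_jx^j$ annihilates $B$.
Applying it to $\delta^{k-1}(b),\delta^{k-2}(b),\dots,b$ in turn, we obtain
$b_0=b_1=\dots=b_{k-1}=0$. Thus the annihilator of $B$ is $Cx^k$, which is
therefore a two-sided ideal containing $P$. By comparing degrees in $x$, we get
$x^ka=\sigma^k(a)x^k$ for all $a\in B$. So $x^k$ is normal. A power of $x^k$
lies in the prime $P$, whence $P=Cx^k$.

This proves the first two assertions. If $k=1$, then $C/P\cong B$ is a domain.
If $k>1$, then $\delta\neq0$, and there is a homogeneous $a\in B$ with
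$\delta(a)\neq0=\delta^2(a)$. Let $\sigma(a)=\eta a$ and let $\omega$ be the
multiplier of $x$. Then $\sigma(\delta(a))=\eta\omega\delta(a)$, and so
$$x^ka=\eta^kax^k+\eta^{k-1}(1+\omega+\dots+\omega^{k-1})\delta(a)x^{k-1}.$$
The second term must vanish, so that $\omega^k=1$.
\end{proof}

Our induction starts from a quantum torus $T$; that is, a twisted group algebra
$\bigoplus_{l\in L}Ke^l$ of a lattice $L$. Set
$L_0:=\{l\in L\mid e^l\mbox{ is central}\}$. The description of ideals used in
the next proof is standard, see \cite{gl}.

\begin{lemma}\label{torus}
A quantum torus $T$ is a noetherian UFR. It is a noetherian UFD if and only if
$L/L_0$ is torsionfree.
\end{lemma}

\begin{proof}
The centre $Z=\bigoplus_{l\in L_0}Ke^l$ is a Laurent polynomial ring. The
spaces $e^lZ$, for $l\in L/L_0$, are the distinct eigenspaces for conjugation
by the monomials. Hence extension and contraction are inverse bijections
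between the ideals of $Z$ and those of $T$, and they respect products. As $Z$
is a UFD, $T$ is a noetherian UFR. If $\mathfrak{q}$ is a prime of $Z$, then
$T/\mathfrak{q}T$ is graded by $L/L_0$, with components $e^l(Z/\mathfrak{q})$.
So it is a domain when $L/L_0$ is torsionfree.

Suppose that $l$ has order $k>1$ in $L/L_0$. The scalars by which the monomials
conjugate $e^l$ form a subgroup of order $k$ in $K^\times$. With $\zeta$
running through this subgroup, $\prod_\zeta(e^l-\zeta)=(e^l)^k-1$ is a nonzero
nonunit of $Z$. It therefore lies in a height one prime $P$ of $T$. If $P$ were
completely prime, it would contain some $e^l-\zeta$ and all of its conjugates,
and hence the unit $e^l$.
\end{proof}

Now let $D_0,\dots,D_m$ be $\Gamma$-graded domains, and let $x_j\in D_{j-1}$ be
deletable elements with $D_{j-1}[x_j^{-1}]=D_j[x_j^{\pm1};\tau_j]$. Suppose
that $D_m$ is a quantum torus whose monomials are homogeneous. We call this a
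\emph{deletion chain}, and attach to it the $\Gamma$-graded quantum torus
$$T:=D_m[x_m^{\pm1};\tau_m]\cdots[x_1^{\pm1};\tau_1],$$
where each $\tau_j$ acts through its character.

Deletion chains can be twisted. Indeed, on passing from $C$ to $C^p$,
conditions (D1) and (D2) persist, with the characters of $\sigma$ and $\tau$
multiplied by $\gamma\mapsto p(\deg x,\gamma)/p(\gamma,\deg x)$. This factor is
$1$ at $\deg x$. So $D_0^p,\dots,D_m^p$ is a deletion chain with the same
multipliers, and its quantum torus is $T^p$.

\begin{proposition}\label{chain}
Let $D_0,\dots,D_m$ be a deletion chain with $D_0$ noetherian. Then $D_0$ is a
noetherian UFR. If $D_0$ is a noetherian UFD, then so is $T$. The converse
holds if no multiplier is a root of unity, and also if any two homogeneous
elements of $T$ commute up to a nonzero scalar.
\end{proposition}

\begin{proof}
Set $C_j:=D_j[x_j^{\pm1};\tau_j]\cdots[x_1^{\pm1};\tau_1]$. Then $C_0=D_0$,
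$C_m=T$ and $C_j=C_{j-1}[x_j^{-1}]$; so each $C_j$ is a noetherian domain.
Write $D_{j-1}=B_j[x_j;\sigma_j,\delta_j]$. Grade $C_{j-1}$ by
$\Gamma\times\Z^{j-1}$, placing $D_{j-1}$ in $\Gamma$ and
$x_1,\dots,x_{j-1}$ at the standard basis of $\Z^{j-1}$. Let $B'$ and $D'$ be
obtained from $B_j$ and $D_j$ by adjoining the $x_k^{\pm1}$ with $k<j$. Then
$$C_{j-1}=B'[x_j;\sigma',\delta'],\qquad C_j=D'[x_j^{\pm1};\tau'],$$
where $\sigma',\delta',\tau'$ extend $\sigma_j,\delta_j,\tau_j$ by
$\delta'(x_k)=0$ and
$\sigma'(x_k)=\tau'(x_k)=x_jx_kx_j^{-1}\in K^\times x_k$. So $x_j$ is deletable
in $C_{j-1}$ for the new grading, with the same multiplier. By
Lemma~\ref{torus}, Proposition~\ref{step} and descending induction, each $C_j$
is a noetherian UFR.

The height one primes of $C_j$ correspond to those of $C_{j-1}$ that contain no
power of $x_j$. Hence $T$ is a UFD if $D_0$ is. The converse follows from the
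last assertion of Proposition~\ref{step}. Here, if the homogeneous elements of
$T$ commute up to scalars, then $x_jb\in Kbx_j$ for each homogeneous
$b\in B_j$, so that $\delta_j$ and $\delta'$ vanish.
\end{proof}

\subsection{The open Bruhat cell is a noetherian UFR}

We return to the algebras $A^\bullet_w$ over the field $K$, with
$\Gamma=X\times X$. The proof of (D1) below is a quantum form of the slice
argument for locally nilpotent derivations.

\begin{proposition}\label{reflection}
Let $w'=s_iw>w$. Then $A^\bullet_{w'}$ contains a deletable element $x$, of
degree $(\alpha_i,0)$ and multiplier $q_i^{-2}$, such that
$$A^\bullet_{w'}[x^{-1}]=A^\bullet_w[x^{\pm1};\tau],$$
where $\tau$ multiplies an element of left weight $\mu$ by
$q_i^{\pair{\mu}{i}}$.
\end{proposition}

\begin{proof}
Set $C:=A^\bullet_{w'}$ and $D:=A^\bullet_w$, and let
$\psi:\overline{A}^\bullet_{w'}\to D[y^{\pm1}]$ be the embedding induced by
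$\psi_i$. Let $\lambda\in X^+$ and $m:=\pair{w\lambda}{i}$. If
$\xi\in V(\lambda)^*$ is supported on the weight $w\lambda-r\alpha_i$, with
$r\geq0$, then Proposition~\ref{demazure}(2) and Lemma~\ref{Iw}(1) give
\begin{equation}\label{string}
\psi(c_{\xi,v_\lambda})=
\kappa_r\,\xi(F_i^{(r)}v_{w\lambda})\,\Delta^w_\lambda\,y^r.
\end{equation}
In particular, $\psi(\Delta^{w'}_\lambda)=\kappa_m\Delta^w_\lambda y^m$ is a
unit. So $\psi$ extends to a graded embedding $C\to D[y^{\pm1}]$.

To define $x$, take $\lambda$ with $\pair{\lambda}{j}>0$ for all $j$. By
Proposition~\ref{demazure}(3), there is a form $\xi$, supported on the weight
$w'\lambda+\alpha_i$, with
$\xi(E_iv_{w'\lambda})=\xi(F_i^{(m-1)}v_{w\lambda})=1$. Set
$$x:=c_{\xi,v_\lambda}\,(\Delta^{w'}_\lambda)^{-1}\in C.$$
This element has degree $(\alpha_i,0)$. By (\ref{string}), $\psi(x)$ is a
nonzero scalar multiple of $y^{-1}$.

We first check (D2). The union $C':=\bigcup_{k\geq0}\psi(C)y^k$ is increasing,
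since $y^{-1}\in\psi(C)$. So $C'$ is a left $\psi(C)$-module that is stable
under right multiplication by $y^{\pm1}$. For $a\in A^\bullet$, write
$\overline{a}$ for the image of $a$ in $D$. Then
$$\overline{a}=\psi(a)-\sum_{r\geq1}\kappa_r\,
\overline{a\cdot F_i^{(r)}}\;y^r.$$
By induction on the largest $r$ with $a\cdot F_i^{(r)}\neq0$, we get
$\overline{a}\in C'$. Next, for each $\mu\in X^+$, the element
$(\Delta^w_\mu)^{-1}$ is a scalar multiple of $\psi(\Delta^{w'}_\mu)^{-1}y^k$
for some $k$. Since $y$ commutes up to scalars with the homogeneous elements of
$D$, it follows that $(\Delta^w_\mu)^{-1}\overline{a}\in C'$. Hence
$C'=D[y^{\pm1}]$. Moving the powers of $y$ to the left, we see in the same way
that $\bigcup_ky^k\psi(C)=D[y^{\pm1}]$. So $D[y^{\pm1}]$ is both the left and
the right ring of fractions of $C$ with respect to the powers of $x$. This
gives (D2), with $\tau$ as stated.

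Now we check (D1). As $I_{w'}$ is stable under $U^+$, the map $\theta_i$ passes
to $\overline{A}^\bullet_{w'}$. There it fixes each $\Delta^{w'}_\mu$, by
Lemma~\ref{Iw}(3). So it extends to a graded homomorphism
$$\theta:C\to C[t],\qquad\theta(c)=\sum_r\kappa_r\,t^r\,(c\cdot E_i^{(r)}),$$
where $(a(\Delta^{w'}_\mu)^{-1})\cdot E_i^{(r)}
:=(a\cdot E_i^{(r)})(\Delta^{w'}_\mu)^{-1}$. By the choice of $\xi$, we have
$c_{\xi,v_\lambda}\cdot E_i=\Delta^{w'}_\lambda$. The higher divided powers
kill $c_{\xi,v_\lambda}$ for reasons of weight. Hence
$$\theta(x)=x+t.$$
Let $B:=\{c\in C\mid\theta(c)=c\}$, a graded subalgebra. If $b\in B$ is nonzero
and homogeneous, then $\theta(bx^r)$ has degree $r$ in $t$, and its leading
coefficient lies in $K^\times b$. So the sum $\sum_rBx^r$ is direct. Let
$c\in C$ be nonzero and homogeneous, and let $r$ be the degree of $\theta(c)$.
Then $b:=c\cdot E_i^{(r)}$ lies in $B$, because $E_i^{(r)}E_i^{(s)}$ is a
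multiple of $E_i^{(r+s)}$. Subtracting a scalar multiple of $bx^r$ from $c$
lowers the degree of $\theta(c)$. By induction, $C=\bigoplus_rBx^r$.

Finally, for $b\in B$ of left weight $\mu$, set
$\sigma(b):=q_i^{-\pair{\mu}{i}}b$. Then $tb=\sigma(b)t$, so that
$\delta(b):=xb-\sigma(b)x$ is fixed by $\theta$ and belongs to $B$. Thus
$C=B[x;\sigma,\delta]$, and the multiplier is
$q_i^{-\pair{\alpha_i}{i}}=q_i^{-2}$.
\end{proof}

Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_N}$ and set $i_{N+j}:=i_j$.
Regrade the algebras $A^+_w$ by applying $w_0$ to right weights; this does not
affect Proposition~\ref{reflection}. By Propositions~\ref{cells} and
\ref{reflection},
$$A_{w_0},\ A_{s_{i_1}w_0},\ \dots,\ A_\id\cong A^+_{w_0},\
A^+_{s_{i_1}w_0},\ \dots,\ A^+_\id=K[X]$$
is a deletion chain. From now on, $T$ denotes its quantum torus, whose lattice
is $L:=X\oplus\Z^{2N}$. It is generated by the group elements $e^\lambda$ of
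$K[X]$, of degree $(\lambda,w_0\lambda)$, and by units $x_1,\dots,x_{2N}$, with
$x_j$ of degree $(\alpha_{i_j},0)$. The relations are
\begin{equation}\label{T}
x_je^\lambda=q_{i_j}^{\pair{\lambda}{i_j}}e^\lambda x_j,\qquad
x_jx_k=q^{(\alpha_{i_j},\alpha_{i_k})}x_kx_j\quad(j<k).
\end{equation}
Let $L_{q,p}$ be the subgroup of $L$ that indexes the central monomials of the
twist $T^p$.

\begin{corollary}\label{opencell}
The algebra $(A_{w_0})^p$ is a noetherian UFR. It is a noetherian UFD if and
only if $L/L_{q,p}$ is torsionfree.
\end{corollary}

\begin{proof}
This algebra is a localisation of $O_{q,p}(G)$, and so is noetherian. Apply
Proposition~\ref{chain} and Lemma~\ref{torus} to the twisted chain. The
multipliers are the $q_i^{-2}$. So it only remains to prove that the algebra is
a UFD when $q$ is a root of unity and $L/L_{q,p}$ is torsionfree. A monomial of
degree $(0,0)$ in $T^p$ commutes with every monomial up to a power of $q$.
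Hence it has a central power, and so is itself central. Thus each homogeneous
element of $T^p$ is the product of a monomial and a central element. Any two
such elements commute up to a nonzero scalar, and Proposition~\ref{chain}
applies.
\end{proof}

\subsection{The class group of $O_{q,p}(G)$ is $\Cl(R)\oplus\Pic(G)$}

We recall the divisor theory of a noetherian domain $\co$ with division ring of
fractions $Q$, see \cite[Chapters I and II]{maury} and \cite[5.1]{mr}. The ring
$\co$ is a \emph{maximal order} if, for each nonzero ideal $I$, every $u\in Q$
with $uI\subseteq I$ or $Iu\subseteq I$ lies in $\co$. Assume that this holds.
For a fractional ideal $I$, one has
$$I^*:=\{u\in Q\mid uI\subseteq\co\}=\{u\in Q\mid Iu\subseteq\co\},$$
and $I$ is \emph{reflexive} if $I^{**}=I$. A nonzero prime $P$ is reflexive if
and only if $P^*\neq\co$, and it then has height one. The reflexive fractional
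ideals form an abelian group $\Div(\co)$, with product $(IJ)^{**}$ and inverse
$I^*$. This group is free on the reflexive primes, and $I\subseteq J$ exactly
when each exponent of $I$ is at least the corresponding exponent of $J$. The
\emph{class group} $\Cl(\co)$ is the factor of $\Div(\co)$ by the subgroup of
ideals $z\co$, where $0\neq z\in Q$ and $z\co=\co z$.

From here on, $\co:=O_{q,p}(G)$ is taken over $R$, and products are twisted
products. Until the statement of Theorem~\ref{classgroup}, we assume that $R$
is integrally closed. The elements $r\Delta_\lambda$, with $0\neq r\in R$ and
$\lambda\in X^+$, form a multiplicative set $\cs$ of normal elements of $\co$.
The localisation $C:=\co\cs^{-1}$ is the noetherian UFR of
Corollary~\ref{opencell}.

Let $\tco$ be the algebra attached to the enlarged lattice $\tX$, with $p$
pulled back along the projection $\tX\to X$, and let
$\tco_K:=K\otimes_R\tco$. For $\lambda\in\tX$, let $\tco[\lambda]$ be the span
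of the homogeneous elements whose right weight lies in $\lambda+X$. Since $X$
contains the roots, $\tco[0]=\co$. Apply the antipode axioms of the untwisted
algebra to $\Delta^\id_{\varpi_i}$, whose counit is $1$. They show that $1$
lies in both $\tco[\varpi_i]\tco[-\varpi_i]$ and
$\tco[-\varpi_i]\tco[\varpi_i]$, since twisting does not alter products of
graded subspaces. Hence
\begin{equation}\label{strong}
\tco[\lambda]\,\tco[\lambda']=\tco[\lambda+\lambda']\qquad
\mbox{for all }\lambda,\lambda'\in\tX.
\end{equation}

Let $\cv$ be the disjoint union of $\{1,\dots,n\}$ and the set of height one
primes of $R$. We attach to each $\pi\in\cv$ a discrete valuation $\ord_\pi$ on
the division ring of fractions of $\tco$. Let $0\neq a\in\tco_K$.
\begin{itemize}
\item For a height one prime $\fp$ of $R$, let $\ord_\fp(a)$ be the least
$\fp$-adic valuation of a coordinate of $a$ in the dual canonical basis. This
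is additive on products, by Corollary~\ref{domain} for the residue field of
$R_\fp$.
\item For $1\leq i\leq n$, let $\ord_i(a)$ be the largest $k$ with
$a\in\Delta_{\varpi_i}^k\tco_K$. This is finite, as $\tco_K$ is a noetherian
domain. It is additive on products because $\Delta_{\varpi_i}$ is normal and
generates a completely prime ideal, by Lemma~\ref{boundary}(1) and twisting.
\end{itemize}
Only finitely many of these valuations are nonzero on a given element. For
dominant $\lambda$, the element $\Delta_\lambda$ is a unit of $\tco$ times
$\prod_i\Delta_{\varpi_i}^{\pair{\lambda}{i}}$, and it is nonzero over every
field. So, by Lemma~\ref{boundary}(1),
\begin{equation}\label{values}
\ord_i(c\Delta_\lambda)=\pair{\lambda}{i},\qquad
\ord_\fp(c\Delta_\lambda)=\ord_\fp(c)\qquad(c\in K^\times).
\end{equation}
If $a\in\tco_K$ and $\ord_i(a\Delta_\lambda^{-1})\geq0$ for all $i$, then the
factors $\Delta_{\varpi_i}$ can be cancelled one at a time, so that
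$a\Delta_\lambda^{-1}\in\tco_K$. Also, $R=\bigcap_\fp R_\fp$ inside $K$, so
that $\tco$ is cut out of $\tco_K$ by the conditions $\ord_\fp\geq0$. Therefore
\begin{equation}\label{cutout}
\co=\{c\in C\mid\ord_\pi(c)\geq0\mbox{ for all }\pi\in\cv\}.
\end{equation}
Set $P_\pi:=\{a\in\co\mid\ord_\pi(a)>0\}$, a completely prime ideal. For a
subset $I$, we write $\ord_\pi(I)$ for the least value of $\ord_\pi$ on $I$.

\begin{proposition}\label{heightone}
The ring $\co$ is a maximal order. Its height one primes are the $P_\pi$, for
$\pi\in\cv$, and the contractions of the height one primes of $C$. They are all
reflexive, and each nonzero prime of $\co$ contains one of them. Moreover,
$\ord_\pi(P_{\pi'})=\delta_{\pi\pi'}$.
\end{proposition}

\begin{proof}
Let $I$ be a nonzero ideal of $\co$ with $uI\subseteq I$. Then
$uIC\subseteq IC$. A noetherian UFR is a maximal order, by
\cite[Theorem 2.4]{cj}, and so $u\in C$. Also,
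$\ord_\pi(u)+\ord_\pi(I)\geq\ord_\pi(I)$ for each $\pi$. Hence $u\in\co$, by
(\ref{cutout}). The other side is symmetric, so $\co$ is a maximal order.

From the definitions,
$$P_\fp=\fp\co,\qquad P_i=\Delta_{\varpi_i}\tco[-\varpi_i].$$
By (\ref{strong}), $\ord_\pi(\tco[\lambda])=0$ for all $\pi$ and $\lambda$.
This gives $\ord_\pi(P_{\pi'})=\delta_{\pi\pi'}$. Again by (\ref{strong}),
$$\Delta_\lambda\co=P_1^{\pair{\lambda}{1}}\cdots P_n^{\pair{\lambda}{n}}
\qquad(\lambda\in X^+).$$
Let $P$ be a nonzero prime of $\co$. If $P$ meets $\cs$, then it contains a
nonzero element of $R$ or some $\Delta_\lambda$. So it contains some $P_\fp$ or
some $P_i$. If $P$ misses $\cs$, then it contains the contraction of a height
one prime of $C$.

It remains to show that the listed primes are reflexive, for then they have
height one. The ideal $P_\fp^*$ contains $\{c\in K\mid c\fp\subseteq R\}$, on
which $\ord_\fp$ takes the value $-1$. The ideal $P_i^*$ contains
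$\tco[\varpi_i]\Delta_{\varpi_i}^{-1}$, on which $\ord_i$ takes the value $-1$.
Finally, let $P=zC\cap\co$, where $z$ is a normal generator of a height one
prime of $C$. We may take $z\in\co$. By (\ref{values}), there is an $s\in\cs$
with $\ord_\pi(s)\geq\ord_\pi(z)$ for all $\pi$. Then (\ref{cutout}) gives
\begin{equation}\label{sandwich}
\co\subseteq z^{-1}P\subseteq s^{-1}\co.
\end{equation}
So $sz^{-1}$ belongs to $P^*$, although it does not belong to $C$.
\end{proof}

We can now compute the class group.

\begin{theorem}\label{classgroup}
Let $R$ be a commutative noetherian domain, and let $q$, $p$ and $G$ be
arbitrary. The noetherian domain $O_{q,p}(G)$ is a maximal order if and only if
$R$ is integrally closed. In that case,
$$\Cl(O_{q,p}(G))\cong\Cl(R)\oplus\Pic(G).$$
\end{theorem}

\begin{proof}
Suppose that $\co$ is a maximal order, and let $c\in K$ be integral over $R$.
Choose $0\neq r\in R$ with $rR[c]\subseteq R$. The nonzero ideal $rR[c]\co$ is
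stable under multiplication by $c$, so $c\in\co$. Applying the counit, we get
$c\in R$. The converse is part of Proposition~\ref{heightone}.

Let $R$ be integrally closed, and let $\Div_0$ be the subgroup of $\Div(\co)$
generated by the $P_\pi$. We claim that the exponent of $P_\pi$ in a reflexive
ideal $I$ is $\ord_\pi(I)$. For any fractional ideal $I$, the ideal $I^*I$ lies
in no reflexive prime, so $\ord_\pi(I^*I)=0$. As $I^{**}I^*I\subseteq I$, it
follows that $\ord_\pi(I^{**})=\ord_\pi(I)$. Hence $\ord_\pi$ is a homomorphism
$\Div(\co)\to\Z$. It takes the value $1$ on $P_\pi$ and the value $0$ on every
other height one prime. This proves the claim.

The $P_\pi$ are exactly the height one primes that meet $\cs$. In view of
(\ref{values}), a reflexive ideal $I$ therefore belongs to $\Div_0$ if and only
if
\begin{equation}\label{div0}
s\co\subseteq I\subseteq s^{-1}\co\qquad\mbox{for some }s\in\cs.
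\end{equation}
Valuations are invariant under conjugation. So, by (\ref{cutout}), every
nonzero normal element $z$ of $C$ satisfies $z\co=\co z$. By (\ref{sandwich})
and (\ref{div0}), each height one prime $zC\cap\co$ then has the same class as
an element of $\Div_0$. Thus $\Div_0$ maps onto $\Cl(\co)$. An ideal
$u\co=\co u$ satisfies (\ref{div0}) exactly when $u$ is a unit of $C$. Hence
$\Cl(\co)$ is the cokernel of the map
$$C^\times\longrightarrow\bigoplus_{\pi\in\cv}\Z,\qquad
u\mapsto(\ord_\pi(u))_\pi.$$

Let $u\in C^\times$, and set
$u':=u\prod_i\Delta_{\varpi_i}^{-\ord_i(u)}$. Every $\ord_i$ vanishes on $u'$.
By the cancellation argument that preceded (\ref{cutout}), both $u'$ and its
inverse lie in $\tco_K$. Units are homogeneous, and so are unaffected by
twisting. Thus Lemma~\ref{boundary}(2) gives $u'=c\Delta_\nu$, with
$c\in K^\times$ and $\pair{\nu}{i}=0$ for all $i$. The right weight
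$\lambda:=\nu+\sum_i\ord_i(u)\varpi_i$ of $u$ lies in $X$, and
$$\ord_\fp(u)=\ord_\fp(c),\qquad\ord_i(u)=\pair{\lambda}{i}.$$
Conversely, every pair $(c,\lambda)\in K^\times\times X$ arises in this way,
from a unit $c\Delta_\mu\Delta_{\mu'}^{-1}$ with $\mu-\mu'=\lambda$. So the
cokernel is the direct sum of the cokernels of
$K^\times\to\bigoplus_\fp\Z$ and $X\to\Z^n$. These are $\Cl(R)$ and $\Pic(G)$.
\end{proof}

\begin{theorem}\label{main}
Let $R$ be a commutative noetherian domain, and let $q$, $p$ and $G$ be
arbitrary.
\begin{enumerate}
\item $O_{q,p}(G)$ is a noetherian UFR if and only if $R$ is a UFD and the
derived subgroup of $G$ is simply connected.
\item Suppose that these conditions hold. Then $O_{q,p}(G)$ is a noetherian UFD
if and only if $L/L_{q,p}$ is torsionfree. This is so whenever $q$ and the
values of $p$ generate a torsionfree subgroup of $R^\times$.
\item Suppose further that $p=1$ and that $G$ is not a torus. Then $O_q(G)$ is
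a noetherian UFD if and only if $q=1$ or $q$ is not a root of unity.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Each side implies that $R$ is integrally closed; for the left side, use
\cite[Theorem 2.4]{cj} and Theorem~\ref{classgroup}. By
Proposition~\ref{heightone}, $\co$ is then a noetherian UFR if and only if
$\Cl(\co)=0$. By Theorem~\ref{classgroup}, this means that $\Cl(R)=0$ and
$\Pic(G)=0$.

(2) The $P_\pi$ are completely prime, and the other height one primes of $\co$
correspond to those of $C$. So the criterion follows from
Corollary~\ref{opencell}. Let $\Lambda$ be the group generated by $q$ and the
values of $p$. The commutators of monomials in $T^p$ embed $L/L_{q,p}$ in
$\Hom(L,\Lambda)$, and this group is torsionfree if $\Lambda$ is.

(3) If $q=1$ or $q$ is not a root of unity, then $\Lambda$ is torsionfree.
Otherwise $\Lambda$ is finite, and so is $L/L_{q,1}$. Choose $j$ such that
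$\alpha_i:=\alpha_{i_j}$ is short. By (\ref{T}), we have
$x_je^{\varpi_i}=qe^{\varpi_i}x_j$ with $q\neq1$. So $L/L_{q,1}$ is a nonzero
finite group.
\end{proof}

We end by recording the case that answers the question of \cite{ll} for all
fields and all parameters.

\begin{corollary}
Let $G\neq1$ be a connected, simply connected, semisimple group, let $K$ be any
field and let $q\in K^\times$. Then $O_q(G)$ is a noetherian UFR and a maximal
order. It is a noetherian UFD if and only if $q=1$ or $q$ is not a root of
unity.
\end{corollary}

\end{document}
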